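# A short computation of the relative Connes invariant $\chi_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioana computed an orbit equivalence invariant $\chi_0$ for certain quotients of generalized Bernoulli actions of $H\times K$, with $H$ non-amenable and $K$ infinite amenable. We give a short proof, in which his analysis of automorphisms of the hyperfinite II$_1$ factor is replaced by a greedy matching. The proof covers quotients by arbitrary countable groups. It shows which characters must be counted in the answer, a point on which the original statement needs correction. It also realizes every compact metrizable abelian group as a value of $\chi_0$.

## 0. Introduction

Two measure preserving (m.p.) actions of countable groups on standard probability spaces are *orbit equivalent* (OE) if some isomorphism of the spaces carries orbits onto orbits. The free ergodic actions of infinite amenable groups form a single OE class ([Dy], [OW]). By contrast, every non-amenable group has continuum many classes ([Ep]). Before this was known in general, Popa [Po1] obtained explicit families for weakly rigid groups by computing 1-cohomology. Ioana [Io] did the same for products with an infinite amenable group. For this purpose he introduced a relative form $\chi_0$ of Connes' invariant $\chi(M)$ ([Co]), recalled in Section 1.

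Throughout, $G=H\times K$, where $H$ is countable non-amenable and $K$ is countably infinite amenable. Let $\beta$ be a m.p. action of a countable group $\Gamma$ on a standard probability space $(X_0,\mu_0)$. On $X_0^H\times X_0^K$, the product $\sigma$ of the two Bernoulli shifts commutes with the diagonal action $\tilde\beta$ of $\Gamma$. Let $\sigma^\Gamma$ be the restriction of $\sigma$ to the algebra of $\tilde\beta$-invariant functions. As in [Po1] and [Io], let $\mathrm{Char}_{\tilde\beta}(\Gamma)$ be the group of characters of $\Gamma$ for which $\tilde\beta$ has an eigenfunction of modulus one.

**Theorem.** *If $\beta$ is not weakly mixing, then $\sigma^\Gamma$ is a free, ergodic, m.p. action and*
$$\chi_0(\sigma^\Gamma;G)\cong \mathrm{Char}_{\tilde\beta}(\Gamma).$$
*In particular, let $\Gamma=\bigoplus_{i\ge0}\Delta_i$ with $\Delta_i$ finite and non-trivial, and let $\beta$ be a product of free actions of the $\Delta_i$. Then $\chi_0(\sigma^\Gamma;G)$ is the group of characters of $\Gamma$ that are continuous in the product topology, namely $\bigoplus_i\mathrm{Char}(\Delta_i)$.*

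This is the main theorem of [Io], extended to all countable $\Gamma$, with two necessary corrections. (We refer throughout to the arXiv version.) There it is stated for free actions $\beta$ of $\bigoplus_i\Delta_i$, with answer $\mathrm{Char}(\Gamma)$, and the proof treats product actions.

First, weakly mixing $\beta$ must be excluded, since the fixed point algebra is then $\mathbb C$. Second, the proof of [Io, Theorem 4.1] also arrives at $\mathrm{Char}_{\tilde\beta}(\Gamma)$, and identifies it with $\mathrm{Char}(\Gamma)$ in its last sentence. But $\mathrm{Char}_{\tilde\beta}(\Gamma)$ is countable, because eigenfunctions for distinct characters are orthogonal. So if $\mathrm{Char}(\Gamma)$ means all characters of the discrete group, the printed formula is false, already for $\Delta_i=\mathbb Z/2$.

The full character group is nevertheless a value of $\chi_0$. The same proof, applied to a different action, gives the following statement. It includes all the values asserted in [Io, Corollary 4.2].

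**Corollary.** *Let $\Lambda$ be a compact metrizable abelian group, for instance the group of all characters of $\bigoplus_i\Delta_i$. Then $G$ has a free, ergodic, m.p. action with $\chi_0\cong\Lambda$. Hence $G$ has continuum many pairwise non-OE actions.*

Section 1 fixes notation. In Section 2 we consider skew products defined by a cocycle into a group $L$, and embed $\mathrm{Char}(L)$ in $\chi_0$. That section is a shortened form of the spectral gap argument of [Io, Section 2], whose ideas go back to [Co] and [Po1]; see also [Po2].

Section 3 proves surjectivity, and is the main simplification. In [Io], surjectivity is deduced from a description of all automorphisms of the hyperfinite factor $R$ that fix $R'\cap(R^\Gamma)^\omega$. That description requires intertwining in ultrapowers, a Galois-type lemma for finite groups, and a limit along a tower of subfactors. We use none of this. Given a cocycle that does not come from a character, we construct a central sequence which it moves.

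The tools for this construction are familiar: essential values of cocycles ([Sc]), greedy Borel matchings (cf. [KST]), and central sequences in full groups ([JS]). For related work, see [Ma] on building such sequences by maximality and [KT] on such sequences in compact extensions. Section 4 recognizes $\sigma^\Gamma$ as a skew product and deduces the Theorem and the Corollary.

## 1. The invariant $\chi_0$

*1.1. Cocycles and automorphisms.* Consider a free ergodic m.p. action of $G$ on a probability space $\Omega$. Put $C=L^\infty(\Omega)$ and $M=C\rtimes G$, with canonical unitaries satisfying $au_g=u_g(a\circ g)$ for $a\in C$.

A *cocycle* is a group-valued measurable map with $w(gg',z)=w(g,g'z)w(g',z)$. We discard invariant null sets, so that such identities hold everywhere. A $\mathbb T$-valued cocycle defines an automorphism $\theta_w$ of $M$ by
$$\theta_w|_C=\mathrm{id},\qquad \theta_w(u_g)=u_gw_g,\quad\text{where } w_g=w(g,\cdot).$$
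Since $C$ is maximal abelian, every automorphism fixing $C$ pointwise has this form. For $a\in\mathcal U(C)$, the automorphism $\mathrm{Ad}(a)$ corresponds to the *coboundary* $a(gz)\overline{a(z)}$. These automorphisms form a group $\mathrm{Int}_0$.

*1.2. Definition* ([Io]). A bounded sequence $(t_n)$ in $M$ is *central* if $\|[t_n,t]\|_2\to0$ for all $t\in M$. Let $\mathrm{Ct}(M)$ be the group of automorphisms $\theta$ with $\|\theta(t_n)-t_n\|_2\to0$ for every central sequence. Then
$$\chi_0=\big(\overline{\mathrm{Int}_0}\cap\mathrm{Ct}(M)\big)/\mathrm{Int}_0,$$
where the closure refers to pointwise $\|\cdot\|_2$-convergence. The inclusion $C\subset M$, and hence $\chi_0$, depends only on the OE class of the action ([FM]).

*1.3. Two classical facts.*

(a) ([Dy], [OW]) Every free ergodic m.p. action of an infinite amenable group is OE to the translation action of $\bigoplus_{\mathbb N}\mathbb Z/2$ on $\{0,1\}^{\mathbb N}$ with Haar measure.

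(b) ([Hu]) Since $H$ is non-amenable, there are a finite set $S\subset H$ and $\kappa>0$ such that $\|\xi\|\le\kappa\max_{h\in S}\|h\xi-\xi\|$ for every vector $\xi$ in a multiple of the regular representation.

## 2. Estimates of $\chi_0$ for skew products

*2.1. The model.* Let $L$ be a compact metrizable group or a countable discrete group, and let $\mathrm{Char}(L)$ be its group of continuous characters. Fix

- a Borel m.p. action of $L$ on a standard probability space $(X_0,\mu_0)$, where $\mu_0$ is not a point mass;
- a free m.p. action of $K$ on a standard probability space $(Y,\nu)$;
- a cocycle $c:K\times Y\to L$.

We make two assumptions.

**(A)** There is $f_0\in L^\infty(X_0)$ such that $\|f_0\circ l_n-f_0\|_2\to0$ implies $l_n\to e$ in $L$.

**(B)** The action $k(l,y)=(c(k,y)l,ky)$ of $K$ on $(L\times Y,\mathrm{Haar}\times\nu)$ is ergodic.

On $(X,\mu)=(X_0,\mu_0)^H$, the shift of $H$ commutes with the diagonal action of $L$. So $G$ acts on $X\times Y$ by
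$$(h,k)(x,y)=(h\,c(k,y)\,x,\;ky).$$
Call this action $\sigma_c$. It is free, because $K$ acts freely on $Y$ and $H$ acts freely on $X$. It is ergodic, because $H$ is ergodic on $X$ and, by (B), $K$ is ergodic on $Y$. Write
$$B=L^\infty(Y)\subset C=L^\infty(X\times Y)\subset M=C\rtimes G.$$
A cocycle $w:K\times Y\to\mathbb T$ is also a cocycle for $\sigma_c$, independent of $h$ and $x$, and so defines $\theta_w\in\mathrm{Aut}(M)$.

The orbits in $X\times Y$ and in $L\times Y$ depend only on the orbit relation on $Y$ and on $c$, viewed as a function on that relation. By 1.3(a) we may therefore assume, **in Sections 2 and 3**, that
$$K=\textstyle\bigoplus_{\mathbb N}\mathbb Z/2,\qquad Y=\{0,1\}^{\mathbb N}.$$
Let $K_m$ be the finite subgroup that changes only the first $m$ digits. The cylinder $Y_m=\{y_1=\dots=y_m=0\}$ is a fundamental domain for it.

**2.2. Lemma.** *Let $E:M\to B\rtimes G$ be the trace preserving conditional expectation. Then*
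$$\|t-E(t)\|_2\le\kappa\max_{h\in S}\|[u_h,t]\|_2\qquad(t\in M).$$
*In particular, an element of $C$ that commutes with all $u_h$, $h\in H$, lies in $B$.*

*Proof.* Fix an orthonormal basis of $L^2(X_0)$ containing $1$. The resulting elementary tensors $\xi\ne1$ form a basis of $L^2(X)\ominus\mathbb C$, which $H$ permutes with finite stabilizers. Let $\zeta$ run over an orthonormal basis of $L^2(Y)$. The vectors $u_g(\xi\otimes\zeta)$ form a basis of $L^2(M)\ominus L^2(B\rtimes G)$, which the maps $\mathrm{Ad}(u_h)$ again permute with finite stabilizers. This representation is thus contained in a multiple of the regular one, and 1.3(b) applies. The last assertion follows from $E(C)=B$. ∎

**2.3. Proposition.** *The formula $\phi(\eta)=[\theta_{\eta\circ c}]$ defines an injective homomorphism $\phi:\mathrm{Char}(L)\to\chi_0(\sigma_c;G)$.*

*Proof.* Put $w=\eta\circ c$. Define $b_m\in\mathcal U(B)$ by $b_m(ky)=w(k,y)$ for $k\in K_m$ and $y\in Y_m$. Then $\mathrm{Ad}(b_m)=\theta_w$ on $C\rtimes(H\times K_m)$, so $\theta_w\in\overline{\mathrm{Int}_0}$.

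To see that $\theta_w\in\mathrm{Ct}(M)$, take $f_0$ as in (A), normalized to have mean zero, and set $f(x)=f_0(x_e)$. For $h\in H$ and $l\in L$,
$$\int_X|f(hlx)-f(x)|^2\,d\mu(x)\ \ge\ \tfrac12\|f_0\circ l-f_0\|_2^2 .$$
Indeed, the integral equals $\|f_0\circ l-f_0\|_2^2$ if $h=e$, and $2\|f_0\|_2^2$ otherwise. By (A) and the continuity of $\eta$, for every $\varepsilon>0$ there is therefore a constant $D$ with
$$|\eta(l)-1|^2\le\varepsilon+D\int_X|f(hlx)-f(x)|^2\,d\mu(x)\qquad(h\in H,\ l\in L).$$
Let $t=\sum_gu_gt_g\in B\rtimes G$, with $t_g\in B$. Put $l=c(k,y)$, multiply by $|t_{(h,k)}(y)|^2$, integrate over $y$ and sum over $(h,k)$. This gives
$$\|\theta_w(t)-t\|_2^2\le\varepsilon\|t\|_2^2+D\,\|[f,t]\|_2^2 .$$
By Lemma 2.2, every central sequence lies asymptotically in $B\rtimes G$. Hence $\theta_w\in\mathrm{Ct}(M)$.

Clearly $\phi$ is a homomorphism. If $\theta_w=\mathrm{Ad}(a)$ with $a\in\mathcal U(C)$, then $a$ commutes with the $u_h$, so $a\in B$. The function $\eta(l)\overline{a(y)}$ on $L\times Y$ is then $K$-invariant. By (B) it is constant, so $\eta=1$. ∎

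**2.4. Lemma.** *Modulo $\mathrm{Int}_0$, every $\theta\in\overline{\mathrm{Int}_0}$ equals $\theta_w$ for a cocycle $w:K\times Y\to\mathbb T$.*

*Proof.* Write $\theta=\lim\mathrm{Ad}(a_n)$ with $a_n\in\mathcal U(C)$. After passing to a subsequence, $\|[u_h,a_n^*a_{n+1}]\|_2\le2^{-n}$ for $h\in S$. Let $b_n\in\mathcal U(B)$ be the phase of $E(a_n^*a_{n+1})$, taken to be $1$ where this function vanishes. It is a nearest unitary to $E(a_n^*a_{n+1})$ in $C$, so Lemma 2.2 gives $\|a_n^*a_{n+1}-b_n\|_2\le2\kappa\,2^{-n}$.

Thus $a_n(b_1\cdots b_{n-1})^*$ converges in $\|\cdot\|_2$ to some $a\in\mathcal U(C)$. As $B$ commutes with the $u_h$, the automorphism $\theta'=\mathrm{Ad}(a^*)\circ\theta$ fixes every $u_h$. For $k\in K$, the element $u_k^*\theta'(u_k)\in C$ then commutes with every $u_h$, and so lies in $B$. ∎

## 3. The main step

**3.1. Theorem.** *Under (A) and (B), the map $\phi:\mathrm{Char}(L)\to\chi_0(\sigma_c;G)$ is an isomorphism.*

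*Proof.* Let $w:K\times Y\to\mathbb T$ be a cocycle that is not the product of a coboundary and some $\eta\circ c$. By 2.3 and 2.4, it suffices to show that $\theta=\theta_w$ moves a central sequence.

*Step 1. For every non-null $F\subset Y$ and every neighbourhood $U$ of $e$ in $L$, there are $y$ and $k$ with*
$$y,\,ky\in F,\qquad c(k,y)\in U,\qquad|w(k,y)-1|>1 .$$

Suppose not. Choose a non-empty open $V\subset L$ with $VV^{-1}\subset U$. For $z=(l,y)\in L\times Y$, set
$$W(z)=\{\overline{w(k,y)}\ :\ kz\in V\times F\}\subset\mathbb T .$$
By (B), this set is non-empty for almost every $z$. If $kz$ and $k'z$ both lie in $V\times F$, then $c(k'k^{-1},ky)\in VV^{-1}$, and so
$$|w(k',y)-w(k,y)|=|w(k'k^{-1},ky)-1|\le1 .$$
Hence $W(z)$ lies in an arc of length less than $\pi$. Let $b(z)$ be the midpoint of the shortest closed arc containing it. This is measurable in $z$, as $K$ is countable. The cocycle identity gives $W(kz)=w(k,y)W(z)$, so
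$$b(kz)=w(k,y)\,b(z).\tag{1}$$

Right translations of $L$ commute with $K$. So for each $r\in L$ the function $b(lr,y)/b(l,y)$ is $K$-invariant, and by (B) it is almost everywhere a constant $\eta(r)$. The map $\eta$ is a measurable homomorphism, hence continuous. By Fubini, $b(l,y)=\eta(l)b_0(y)$ for some $b_0\in\mathcal U(B)$. Now (1) reads
$$w(k,y)=\eta(c(k,y))\,b_0(ky)\overline{b_0(y)},$$
contrary to the choice of $w$.

*Step 2. There are unitaries $v_n\in B\rtimes K$ and $d_n\in B$ such that*

1. *$\theta(v_n)=v_nd_n$ and $|d_n-1|\ge1$;*
2. *$v_n$ commutes with all functions of $y_1,\dots,y_n$;*
3. *$\|[v_n,a]\|_2\to0$ for every $a\in C$.*

Let $(U_n)$ be a decreasing basis of symmetric open neighbourhoods of $e$, and fix $n$. Call $y$ and $ky$ *adjacent* if they have the same first $n$ digits, $c(k,y)\in U_n$, and $|w(k,y)-1|>1$. This relation is symmetric.

Enumerate $K\setminus\{e\}$ as $k_1,k_2,\dots$; these are involutions. At stage $j$, match $y$ with $k_jy$ whenever they are adjacent and neither has been matched before. The set $P_j$ of points matched at stage $j$ is measurable and $k_j$-invariant, and the $P_j$ are disjoint.

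No two points that remain unmatched are adjacent. By Step 1, the unmatched points in each cylinder of length $n$ form a null set. So the $P_j$ partition $Y$, and we obtain unitaries
$$v_n=\sum_ju_{k_j}1_{P_j},\qquad d_n=\sum_jw_{k_j}1_{P_j}.$$

Properties 1 and 2 hold by construction. In view of 2, it suffices to check 3 for $a\in L^\infty(X)$. For $y\in P_j$ we have $(v_n^*av_n)(x,y)=a(c(k_j,y)x)$. Therefore
$$\|v_n^*av_n-a\|_2\le\sup_{l\in U_n}\|a\circ l-a\|_2\longrightarrow0,$$
by strong continuity of the representation of $L$ on $L^2(X)$.

*Step 3. $\theta\notin\mathrm{Ct}(M)$.*

Put $p_m=1_{Y_m}$. For $n\ge m$, the element $v_np_m$ is a unitary of $p_mMp_m$. Hence
$$t_{m,n}=\sum_{k\in K_m}u_k\,v_np_m\,u_k^*$$
is a unitary of $M$, and it commutes with $u_g$ for all $g\in H\times K_m$.

Fix $m$ and let $n\to\infty$. By property 3, $\|[t_{m,n},a]\|_2\to0$ for every $a\in C$. Applying property 3 to the finitely many $w_k$, $k\in K_m$, we also get
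$$\theta(t_{m,n})=\sum_{k\in K_m}u_k\,w_kv_nd_np_mw_k^*\,u_k^*=\sum_{k\in K_m}u_k\,v_nd_np_m\,u_k^*+o(1)$$
in $\|\cdot\|_2$. The summands lie in orthogonal corners, so
$$\|\theta(t_{m,n})-t_{m,n}\|_2^2=2^m\|(d_n-1)p_m\|_2^2+o(1)\ \ge\ 1+o(1).$$

Let $(a_i)$ be $\|\cdot\|_2$-dense in the unit ball of $C$. Choose $n(m)$ so large that $t_m=t_{m,n(m)}$ satisfies $\|[t_m,a_i]\|_2\le1/m$ for $i\le m$, and $\|\theta(t_m)-t_m\|_2\ge1/2$. Then $(t_m)$ is a central sequence moved by $\theta$. ∎

## 4. Calculation of $\chi_0$ for Bernoulli quotients

From now on, $K$ is again an arbitrary infinite amenable group.

*4.1. Proof of the Theorem.* We show that $\sigma^\Gamma$ is one of the actions in 2.1, with $L$ compact.

*Claim 1. We may assume that $(X_0,d)$ is a compact metric space with at least two points, that $\mu_0$ has full support, and that $\Gamma$ acts by isometries.*

This is the usual passage to the maximal compact factor. Let $\mathcal H\subset L^2(X_0)$ be the closed span of the finite-dimensional invariant subspaces. That $\beta$ is not weakly mixing means that $\mathcal H\neq\mathbb C$.

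Write $\mathcal H=\bigoplus_j\mathcal H_j$, with $\mathcal H_j$ invariant of finite dimension $n_j$. An orthonormal basis of $\mathcal H_j$ gives a map $\xi_j:X_0\to\mathbb C^{n_j}$, equivariant for a unitary action of $\Gamma$ on $\mathbb C^{n_j}$. Together, the maps $\xi_j/(1+|\xi_j|)$ send $X_0$ equivariantly into a product of closed balls. This product has an invariant compatible metric. Let $X_1$ be the support of the image measure. Then $\mathcal H\subset L^2(X_1)$, so $X_1$ has the required properties.

For any unitary representation $\mathcal K$ of $\Gamma$, there is no eigenvector in $\mathcal H^\perp\otimes\mathcal K$. Indeed, such a vector is a non-zero Hilbert–Schmidt operator $T:\overline{\mathcal K}\to\mathcal H^\perp$ with $TT^*$ commuting with $\Gamma$. An eigenspace of $TT^*$ for a non-zero eigenvalue would be a finite-dimensional invariant subspace of $\mathcal H^\perp$.

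Applying this in each coordinate, we see that every eigenfunction of $\tilde\beta$, and in particular every invariant function, factors through $X_1^H\times X_1^K$. So replacing $X_0$ by $X_1$ changes neither $\sigma^\Gamma$ nor $\mathrm{Char}_{\tilde\beta}(\Gamma)$. This proves the claim.

Let $L$ be the closure of the image of $\Gamma$ in the compact group of isometries of $X_0$. It preserves $\mu_0$. Let $f_0$ be a bounded injective Borel function on $X_0$. The continuous function $l\mapsto\|f_0\circ l-f_0\|_2$ vanishes only at $e$, because $\mu_0$ has full support. By compactness, (A) holds.

Let $Z\subset X_0^K$ be the set of points whose coordinates are dense in $X_0$. It is Borel, conull and invariant under $K$ and $L$, and $L$ acts freely on it. Put $Y=Z/L$, with the image measure $\nu$. Since $L$ is compact, $Y$ is standard Borel and there is a Borel section $s:Y\to Z$ ([Ke, 12.16]).

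*Claim 2. $K$ acts freely on $(Y,\nu)$.*

Let $k\ne e$. Choose $p_j,q_j\in K$, $j\ge1$, such that all the elements $p_j,q_j,k^{-1}p_j,k^{-1}q_j$ are distinct. If $kz\in Lz$, then
$$d(z_{p_j},z_{q_j})=d(z_{k^{-1}p_j},z_{k^{-1}q_j})\quad\text{for all }j.$$
These events are independent and have the same probability. That probability is less than $1$, since the continuous function $d$ is not constant on the support $X_0\times X_0$ of $\mu_0\times\mu_0$. So their intersection is null.

*Claim 3. $\sigma^\Gamma$ is conjugate to $\sigma_c$ for a cocycle $c$ satisfying (B).*

Identify $L\times Y$ with $Z$ by $(l,y)\mapsto l^{-1}s(y)$. The measure on $Z$ is $L$-invariant, so it becomes $\mathrm{Haar}\times\nu$. An element $r\in L$ acts by $(l,y)\mapsto(lr^{-1},y)$. Since $K$ commutes with $L$, it acts by $k(l,y)=(c(k,y)l,ky)$ for a cocycle $c$. Condition (B) is now the ergodicity of the Bernoulli shift of $K$.

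On $X\times L\times Y$, make the m.p. change of variables $(x,l,y)\mapsto(lx,l,y)$. Afterwards $L$ acts only by translating the middle coordinate, and $G$ acts on the two outer coordinates by $\sigma_c$. By density, $\Gamma$ and $L$ have the same invariant functions. This proves the claim.

By 2.1 and Theorem 3.1, $\sigma^\Gamma$ is free and ergodic, and $\chi_0(\sigma^\Gamma;G)\cong\mathrm{Char}(L)$. By density, $\mathrm{Char}(L)$ embeds in the character group of $\Gamma$, and every $\Gamma$-eigenfunction is an $L$-eigenfunction. Conversely, each $\eta\in\mathrm{Char}(L)$ has the unimodular eigenfunction $(x,l,y)\mapsto\overline{\eta(l)}$. Thus $\mathrm{Char}(L)\cong\mathrm{Char}_{\tilde\beta}(\Gamma)$.

Finally, let $\beta$ be a product of free actions of the non-trivial finite groups $\Delta_i$. Functions of one factor have finite orbits, so $\beta$ is not weakly mixing. The action $\tilde\beta$ extends continuously to $\prod_i\Delta_i$. Its eigenvalues are therefore continuous, that is, trivial on all but finitely many $\Delta_i$. Conversely, a free action of $\Delta_i$ has a fundamental domain, so every character of $\Delta_i$ has a unimodular eigenfunction. Taking finite products gives $\mathrm{Char}_{\tilde\beta}(\Gamma)=\bigoplus_i\mathrm{Char}(\Delta_i)$. ∎

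*4.2. Proof of the Corollary.* Let $L$ be the countable discrete dual of $\Lambda$. It acts on $X_0=[0,1]^L$ by shifts, and a coordinate function satisfies (A).

By 1.3(a), $K$ has a free m.p. action on $Y=\{0,1\}^{\mathbb N}$ with the same orbits as $\bigoplus_{\mathbb N}\mathbb Z/2$. Choose a sequence $(r_n)$ in which every element of $L$ occurs infinitely often, and take the standard product-type cocycle
$$c(k,y)=\prod_nr_n^{(ky)_n-y_n}.$$

To check (B), let $F\subset L\times Y$ be invariant, with slices $F_l\subset Y$. Let $\tau_n$ flip the $n$-th digit. If $r_n=r$, then $F_l$ and $\tau_nF_{rl}$ agree on $\{y_n=0\}$. Hence
$$\nu\big((F_l\,\triangle\,F_{rl})\cap\{y_n=0\}\big)\le\nu(\tau_nF_{rl}\,\triangle\,F_{rl}).$$
Let $n\to\infty$ with $r_n=r$. Approximation by finite unions of cylinders shows that the left side tends to $\frac12\nu(F_l\triangle F_{rl})$ and the right side to $0$. So all slices coincide. Their common value is $K$-invariant, hence null or conull.

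Theorem 3.1 now gives $\chi_0(\sigma_c;G)\cong\mathrm{Char}(L)\cong\Lambda$. For a set $\mathcal P$ of primes, the group $\prod_{p\in\mathcal P}\mathbb Z/p$ has an element of prime order $p$ exactly when $p\in\mathcal P$. These groups therefore distinguish continuum many actions. ∎

*4.3. Final remarks.* (i) The Bernoulli quotients alone also give continuum many non-OE actions, distinguished by the groups $\bigoplus_{p\in\mathcal P}\mathbb Z/p$. So the orbit equivalence application in [Io] is unaffected by the corrections above.

(ii) It is observed in [Io, Proposition 1.4] that $\chi_0$ is invariant under stable orbit equivalence. With that observation, which was not used above, both families are pairwise not stably orbit equivalent.
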